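# A short proof of the Leray–Serre spectral sequence for symplectic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oancea's spectral sequence for negative symplectic fibrations over a symplectically aspherical base. The proof covers monotone total spaces, all action windows, canonicity, and compatibility with truncation. It treats every equation as a small perturbation, on a fixed compact set, of Floer's equation for a radial Hamiltonian.

## 1. Introduction

Let $(B^{2n},\beta)$ be a closed connected symplectic manifold. A *negative symplectic fibration* [O, Definition 2.1] is a bundle $\pi:E\to B$ whose fibre $F$ is compact with nonempty boundary, together with a closed 2-form $\Omega$ on $E$ and a vertical vector field $Z$ near $\partial E$, such that:

- $\Omega$ is nondegenerate on $V=\ker d\pi$, and $\mathrm{Hor}=V^{\perp_\Omega}$ is tangent to $\partial E$;
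- $Z$ points outwards and $L_Z\Omega=\Omega$;
- for some $\beta$-compatible $J_B$, we have $\Omega(w,\widetilde J_Bw)\ge0$ for all $w\in\mathrm{Hor}$ near $\partial E$.

A tilde denotes horizontal lift. Oancea requires an open set of such $J_B$, but one will suffice.

Fix $\epsilon>0$ so small that $\omega=\pi^*\beta+\epsilon\Omega$ tames $\widetilde J_B$ on $\mathrm{Hor}$. The fibres carry the restriction of $\omega$. We call $E$ *monotone* if $\omega=\lambda c_1$ on $\pi_2(E)$ for some $\lambda\ge0$. The symplectic homology and cohomology groups $FH$ are recalled in §2.

**Theorem** (Oancea [O, Theorem A]). *Suppose that $\beta$ vanishes on $\pi_2(B)$ and that $E$ is monotone. Let $-\infty\le a<b\le\infty$. Over any field there are a local system $\mathcal{FH}^*_{[a,b]}(F)$ on $B$, with fibre $FH^*_{[a,b]}(F)$, and a spectral sequence*
$$E_2^{p,q}=H^{n+p}\big(B;\mathcal{FH}^q_{[a,b]}(F)\big)\ \Longrightarrow\ FH^{p+q}_{[a,b]}(E).$$
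*From the second page on, the spectral sequence is independent of auxiliary choices, as is the filtration of its abutment. It is compatible with the truncation morphisms. The corresponding homology statement holds over any commutative ring.*

### Previous work

The only proof of this theorem that I know is Oancea's, which occupies about sixty pages [O, §§4–7]. Ritter [R] gave a different proof of one consequence, the vanishing of symplectic cohomology for negative line bundles over such a base, and showed that asphericity cannot be dropped. Hutchings [H] constructs spectral sequences for families, in detail for Morse theory. They converge to a family homology, whose comparison with the Floer homology of a symplectic total space is a separate problem. Schultz [Sc] proves a Lagrangian analogue.

### What is new

I keep two ideas of Oancea. One is to replace the Hamiltonian vector field by a pseudo-gradient term for which solutions project to the base. The other is to filter by Morse index in the base. The machinery supporting these ideas is replaced as follows.

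| In [O] | Here |
|---|---|
| Global $C^0$ estimates for asymptotically linear Hamiltonians | One compact set isolates the solutions we count (Lemma 2). |
| Local subsystems, extended using a CW decomposition by unstable manifolds | Parallel transport preserves radial Hamiltonians and gives the local system directly (Lemma 4). |
| Pseudo-gradient estimates in three regions of loop space | One estimate suffices, because we put $\delta f$ in the equation but $\sqrt\delta f$ in the Lyapunov function (Lemma 5). |
| Time-dependent connections, a sequence $\epsilon_\nu\to0$, and deformation invariance | The linearized operator is exactly triangular (Lemma 6). The connection and $\omega$ never change. |
| Canonicity by further continuation arguments, given in outline | Every comparison map is computed on the second page, which determines it (§6). |

No result of [O] is used. The outside inputs are the basic analysis of Floer's equation and Morse homology with local coefficients, both stated in §2.3.

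## 2. Setting

### 2.1 The end and the maximum principle

Absorb $\epsilon$ into $\Omega$, so that $\omega=\pi^*\beta+\Omega$. Complete $E$ along the flow of $Z$ to a bundle $\widehat E$ with fibres $\widehat F_z$. Its end is $\partial E\times[S_0,\infty)$, where $S_0<1$, $Z=S\partial_S$ and $\partial E=\{S=1\}$. On the end, $\Omega=d\Theta$ with $\Theta=\iota_Z\Omega$. Put
$$N=\widehat E\setminus\{S>2\}.$$

Since $Z$ is vertical, $\Theta$ vanishes on $\mathrm{Hor}$. The flow of $Z$ preserves $\mathrm{Hor}$, so $dS$ also vanishes on $\mathrm{Hor}$. Hence parallel transport $\tau_\gamma$ along a path $\gamma$ in $B$ is a symplectomorphism between completed fibres that preserves $S$ and $Z$.

An almost complex structure is *split* if it has the form $J_V\oplus\widetilde J_B$, with $J_V$ compatible with $\Omega|_V$ and $J_B$ compatible with $\beta$. It is *admissible* if it is tamed by $\omega$ and, on $\{S\ge1\}$, is split, is $Z$-invariant and satisfies $dS\circ J=-\Theta$. By negativity, there are admissible structures that are split everywhere. Conversely, flowing a vector to infinity shows that every admissible $J$ satisfies
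$$\Omega(w,Jw)\ge0\quad\text{on }\{S\ge1\}.$$

Admissible structures can be interpolated convexly, by Sévennec's trick [A]. Fix one, $J_0$, and write $J=J_0(1-T)(1+T)^{-1}$ with $TJ_0=-J_0T$. Tameness says that $\omega((1+T)w,J_0(1-T)w)>0$ for $w\ne0$, and the left side is concave in $T$. The other conditions are linear in $T$. The same applies to admissible structures that are split everywhere.

Our sign convention is $\omega(X_H,\cdot)=dH$. We study maps $u:\mathbb R\times S^1\to\widehat E$ satisfying
$$u_s+J_{s,t}(u)\big(u_t-Y_{s,t}(u)\big)=0,\tag{1}$$
where $J$ is admissible and $Y$ is a vector field. Write $\|\xi\|^2=\int_{S^1}\omega(\xi,J\xi)\,dt$. The energy of $u$ is $e(u)=\int\|u_s\|^2ds$.

**Lemma 1.** *On $\{S\ge1\}$, write $Y=\sigma(s)X_S+P$, and suppose that $\sigma'\ge0$. Then, wherever $\rho=S\circ u$ exceeds $1$,*
$$\Delta\rho\ \ge\ \Omega(u_s,P)-\partial_s\big(\Theta(P)\circ u\big)+\partial_t\big(dS(P)\circ u\big).$$

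*Proof.* The field $X_S$ is vertical, with $\Theta(X_S)=-S$ and $dS(X_S)=0$. Equation (1) gives
$$\rho_s=\Theta(u_t)+\sigma\rho-\Theta(P),\qquad \rho_t=-\Theta(u_s)+dS(P).$$
Therefore
$$\Delta\rho=\Omega(u_s,u_t)+\sigma\rho_s+\sigma'\rho-\partial_s(\Theta(P))+\partial_t(dS(P)).$$
Now substitute $\Omega(u_s,u_t)=\Omega(u_s,Ju_s)-\sigma\rho_s+\Omega(u_s,P)$. ∎

Where $P=0$, this is the usual maximum principle.

### 2.2 The groups

A *cap* of a loop $x$ is a disc $\bar x$ in $\widehat E$ bounded by $x$. Caps of equal area are identified. The action and its differential are
$$A_H(x)=-\int\bar x^*\omega-\int H(t,x)\,dt,\qquad dA_H(x)\xi=-\int\omega(\xi,\dot x-X_H)\,dt.$$

The degree $|x|$ of a capped orbit is its Conley–Zehnder index. It is normalized so that a critical point of a small Morse Hamiltonian $H$ in dimension $2m$ has degree $\operatorname{ind}(-H)-m$. If $\omega$ vanishes on $\pi_2(E)$, we take $\lambda=0$ and read degrees modulo twice the minimal Chern number. Otherwise degrees are integers. In both cases, $A_H(x)-\frac\lambda2|x|$ does not depend on the cap.

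Consider nondegenerate Hamiltonians $H$ that are negative on $E$ and equal to $\sigma S+c$ at infinity, where $\sigma>0$ is not a Reeb period of $\partial F$. Capped 1-periodic orbits with action in $(a,b]$ generate a Floer complex, of finite rank in each degree. Its homology is $HF_*^{[a,b]}(H)$. Following [V], put
$$FH_*^{[a,b]}(E)=\varinjlim_H HF_*^{[a,b]}(H),\qquad FH^*_{[a,b]}(E)=\varprojlim_H HF^*_{[a,b]}(H),$$
where the limits use monotone continuation maps and $HF^*$ uses the dual complex. Changing the window gives the truncation morphisms.

The groups of a fibre are defined in the same way, with its loops capped in $\widehat E$. The fibre degree $|x|_F$ uses the trivialization of $x^*V$ whose sum with a constant trivialization of $T_zB$ extends over the cap.

*Comparison with [O].* Oancea takes the limit over a larger directed set of data. The data above are cofinal in it, so the groups agree. He suppresses caps. They are needed for finite windows to make sense when $\omega|_{\pi_2(E)}\ne0$, and for the full window they reproduce his cyclically graded groups degree by degree. His first page is generated by the orbits in a fibre that are contractible in $E$, with their action in $E$. Our convention for $F$ records this. If $\pi_2(B)=0$, every cap can be pushed into the fibre.

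Call $h:\widehat E\to\mathbb R$ *radial* if:

- it is a function of $S$ on the end, is constant elsewhere, and is negative on $E$;
- it equals $\sigma S+c$ on $\{S\ge1\}$, with $\sigma$ as above;
- its action spectrum contains neither $a$ nor $b$.

The action spectrum is closed and nowhere dense, so the last condition can be arranged by adding a small constant. Thus radial Hamiltonians are cofinal, on $E$ and on each fibre. Parallel transport preserves $h$, and $X_h$ is vertical.

As usual (compare [BPS, §4.4]), let $HF(h)$ denote $HF^{[a,b]}_*(h+K)$, where $K$ is $C^2$-small and supported in $N$, and $h+K$ is nondegenerate.

For $h_-\le h_+$, let $h_s$ be a monotone linear interpolation. Along a solution for $h_s+K_s$, the action rises by at most
$$\int_{\mathbb R}\max|\partial_sK_s|\,ds.\tag{2}$$
If (2) is small compared with the distance from $a,b$ to the spectra of $h_\pm$, the homotopy induces a map in the window. This condition is convex in $K_s$, so all such homotopies induce the same *continuation map* $HF(h_-)\to HF(h_+)$. For $h_-=h_+$, these are the isomorphisms that make $HF(h)$ well defined. By cofinality,
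$$FH_*^{[a,b]}(E)=\varinjlim_hHF(h),\qquad FH_*^{[a,b]}(F_z)=\varinjlim_hHF(h|_{\widehat F_z}).\tag{3}$$

### 2.3 Standard facts

**(F) Floer analysis** [F, S, HS, FH1, FHS]. Let the coefficients of (1) be independent of $s$ near each end. Suppose that along each 1-periodic orbit at an end, the linearized flow is a nondegenerate linear Hamiltonian system, for a symplectic form taming $J$. Consider solutions in a fixed compact set with uniformly bounded energy. Then:

- Solutions converge exponentially to orbits $x_\pm$, and the linearization $L_u$ is Fredholm of index $|x_-|-|x_+|$.
- Sequences of solutions subconverge up to breaking and sphere bubbling.
- Transverse broken solutions can be glued, and determinant lines give orientations compatible with gluing.

Call an $s$-independent equation *regular* if $L_u$ is onto at all solutions of index at most $2$, and no $J_t$-holomorphic sphere with $c_1=1$ passes through $x(t)$ for an orbit $x$. Call a homotopy *regular* if its ends are regular and the same surjectivity holds. Generic Hamiltonian data are regular.

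For regular equations and generic one-parameter families, monotonicity excludes bubbling from moduli spaces of dimension at most one. Counting solutions then gives differentials, chain maps and chain homotopies.

The references write $Y=X_H$. This is used to bound energy and to describe the linearization along the limit orbits. Elsewhere in the compactness, Fredholm and gluing arguments, $Y$ is just a term of order zero. We shall check both points for our equations, as well as confinement to a compact set and regularity.

**(M) Morse homology** [BHS, BDHO]. Let $\mathcal L$ be a local system on $B$ and $(f,g)$ a Morse–Smale pair. Give $\bigoplus_{z\in\operatorname{Crit}f}\mathcal L_z$ the differential that sums signed parallel transports along rigid negative gradient lines. Its homology is $H_*(B;\mathcal L)$, naturally in $\mathcal L$. Under this identification, Morse continuation maps induce the identity.

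## 3. Small perturbations of a radial Hamiltonian

This section shows that $HF(h)$ can be computed with vector fields that are not Hamiltonian. It applies equally to $\widehat E$ and to a single fibre. From now on, *orbits and solutions are required to lie in $N$*, and norms of coefficients are taken over $N$. For Hamiltonians $h_s+K_s$ as above this loses nothing, by Lemma 1.

A *model* $(h_s,I_s)$ consists of a monotone linear interpolation between radial Hamiltonians $h_-\le h_+$ and a path $I_s$ of split admissible structures. Both are independent of $t$, and locally constant in $s$ outside $[\frac13,\frac23]$. Positive constants $c,C$ depend only on the model and the window, and later also on the chosen Morse functions and metrics.

An *$\eta$-datum near $(h,I)$* is a pair $D=(J_t,Y_t)$, with $J_t$ admissible, satisfying three conditions.

**(a)** $\|J-I\|_{C^0}+\|Y-X_h\|_{C^1}\le\eta$.

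**(b)** There is a function $G_t$ with $|G-h|\le\eta$ such that, for every loop $x$ in $N$,
$$dA_G(x)\xi\le-\tfrac12\|\xi\|^2,\qquad\text{where }\xi=-J(\dot x-Y).$$

**(c)** Along each orbit, the linearized flow is nondegenerate and preserves either $\omega$ or the form $\beta\oplus\Omega|_V$ on $\mathrm{Hor}\oplus V$.

For example, if $K$ is small, $h+K$ is nondegenerate and $J$ is close to $I$, then $(J,X_{h+K})$ is a datum with $G=h+K$. We call such data *Hamiltonian*.

An *$\eta$-homotopy over a model* is a family $(J_s,Y_s)$ that satisfies (a) relative to $(h_s,I_s)$ and equals fixed $\eta$-data for $s\le0$ and for $s\ge1$. The $C^1$ norm includes derivatives in $s$ and $t$. No condition like (b) is imposed for $0<s<1$.

To compose homotopies, we also allow a second transition interval. An *$\eta$-equation* satisfies (a) relative to the model and equals a fixed $\eta$-datum on each component of the complement of two unit intervals, one of which is $[0,1]$.

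**Lemma 2.** *Let $\eta$ be sufficiently small. Let $u$ be a solution of an $\eta$-equation, of index at most $2$, from a capped orbit $x_-$ to a capped orbit $x_+$. Then:*

1. *$e(u)\le C$;*
2. *for $d\in\{a,b\}$, if $A_{h_-}(x_-)<d$ then $A_{h_+}(x_+)<d$;*
3. *$u$ does not enter $\{S>3/2\}$.*

*Proof.* Put $P=Y-X_{h_s}$. On the two transition intervals, $\partial_sh_s\ge0$ gives
$$\frac d{ds}A_{h_s}(u(s))\le-\|u_s\|^2-\int\omega(u_s,P)\,dt\le-\tfrac12\|u_s\|^2+C\eta^2.$$
On each of the at most three remaining intervals, use (b) and $|A_G-A_h|\le\eta$. Adding the contributions gives
$$\tfrac12e(u)\le A_{h_-}(x_-)-A_{h_+}(x_+)+C\eta.\tag{4}$$

The orbits are $C^1$-bounded loops in $N$, and their linearized flows have bounded coefficients. They therefore admit caps with bounded action and bounded index. Since $A_{h_\pm}(x)-\frac\lambda2|x|$ is independent of the cap, it is bounded for every cap. With (4), this proves (1) of the lemma.

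As $\eta\to0$, the orbits at the ends subconverge in $C^1$ to orbits of $h_\pm$, by Arzelà–Ascoli. So for small $\eta$ their actions stay a fixed distance from $a$ and $b$. With (4), this proves (2) of the lemma.

For the last assertion, note that $h_\pm$ has no orbit meeting $\{S\ge1\}$. By Arzelà–Ascoli again, every loop in $N$ that meets this set satisfies $\|\dot x-X_{h_\pm}\|_{L^2}\ge c$. Outside the transition intervals, $\|u_s\|$ is therefore bounded below whenever $u(s,\cdot)$ meets $\{S\ge1\}$. By the energy bound, the set of such $s$ has measure at most a constant $T$.

Each component $U$ of $\{\rho>1\}$ thus lies in a cylinder $Q=[s_0,s_0+T]\times S^1$. Since $|u_t|\le C(1+|u_s|)$, Lemma 1 gives
$$\Delta\rho\ge-\psi\ \text{ on }U,\qquad\text{where }\psi=C\eta(1+|u_s|).$$
The energy bound gives $\|\psi\|_{L^2(Q)}\le C\eta$. Solve $\Delta w=\psi$ on $Q$ with zero boundary values. Then $\|w\|_{C^0}\le C\|w\|_{W^{2,2}}\le C\eta$. The function $\rho+w$ is subharmonic on $U$, and $\rho=1$ on $\partial U$. Hence $\rho\le1+C\eta$. ∎

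The last argument follows a method of [FH2, AS, MU]. The use of an isolating neighbourhood goes back to Conley and Floer [F].

**Proposition 3.** *For small $\eta$, each regular $\eta$-datum $D$ near $(h,I)$ defines a complex $CF(D)$, generated by its capped orbits with $a<A_h<b$. There is a canonical isomorphism*
$$H_*(CF(D))\cong HF(h),$$
*which is the tautological one when $D$ is Hamiltonian. Given a model, and $\eta$ small enough for that model, every regular $\eta$-homotopy induces the continuation map $HF(h_-)\to HF(h_+)$.*

*Proof.* Lemma 2 bounds the energy, keeps solutions away from $\partial N$, and shows that the levels $a,b$ are respected. So (F) gives complexes and chain maps. Homotopies between given data exist by interpolation, at the cost of replacing $\eta$ by $C\eta$. Homotopies and their one-parameter families can be made regular, since $Y$ may be perturbed freely on a transition interval.

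Take homotopies $D_0\to D_1\to D_2$, one over the given model and the other over the constant model at the appropriate end. Glue them with a long neck, shrink the neck to zero, and interpolate to any chosen homotopy $D_0\to D_2$ over the given model. All the resulting equations are $C\eta$-equations, so Lemma 2 applies uniformly. By (F), the composite is chain homotopic to the map of the chosen homotopy.

The trivial homotopy induces the identity. It follows that the map on homology depends only on the model and the two end data. It also follows that constant models identify the homologies of all data near $(h,I)$, compatibly with the maps for other models. We may therefore compute all these groups and maps with Hamiltonian data and Hamiltonian homotopies, where they are those of §2.2. ∎

## 4. The local system

For radial $h$, put $\mathcal L(h)_z=HF(h|_{\widehat F_z})$. Parallel transport carries a capped loop to a capped loop, by attaching the cylinder that the loop sweeps out. This cylinder has zero area, since $\mathrm{Hor}$ and $V$ are $\omega$-orthogonal. Thus $\tau_\gamma$ preserves $h$, action and degree, and induces an isomorphism
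$$\tau_{\gamma*}:\mathcal L(h)_{\gamma(0)}\to\mathcal L(h)_{\gamma(1)}.$$
By transport of structure, these isomorphisms respect concatenation, continuation and truncation.

**Lemma 4.** *The map $\tau_{\gamma*}$ depends only on the homotopy class of $\gamma$ relative to its endpoints.*

*Proof.* Let $\gamma_r$ be a smooth family of paths with fixed endpoints, and put $\phi_r=\tau_{\gamma_r}\tau_{\gamma_0}^{-1}$. It suffices to show that $\phi_{r*}$ is the identity for small $r$.

Choose a regular Hamiltonian datum $D$ on the final fibre, and a cutoff $\chi$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. The substitution
$$u(s,t)\mapsto\phi_{r\chi(s)}(u(s,t))$$
turns the trivial homotopy of $D$ into an equation of the form (1), with ends $D$ and $\phi_{r*}D$. The $s$-derivative of $\phi_{r\chi(s)}$ contributes a term to $Y$ that is $O(r)$ in $C^1$. For small $r$ this is a regular $\eta$-homotopy over a constant model, so it induces the identity by Proposition 3.

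Its solutions of index zero are the cylinders $\phi_{r\chi(s)}(x(t))$, one for each orbit $x$. Each is homotopic, relative to its ends, to the cylinder obtained by transporting $x$ back along $\gamma_0$ and forward along $\gamma_r$. Its linearized operator is conjugate by $d\phi_{r\chi(s)}$ to that of the trivial cylinder. Hence the chain map is $\phi_{r*}$, including caps and orientations. ∎

So $\mathcal L(h)$ is a local system. By (3),
$$\mathcal{FH}^{[a,b]}_*(F):=\varinjlim_h\mathcal L(h)$$
is a local system with the required fibre. Its definition involves no choices.

## 5. Fibred data

We need one elementary inequality, a form of which also appears in [O, §5]. For a 1-form $\alpha$ on $B$ and a loop $v$,
$$\Big|\oint_v\alpha\Big|\le C\|\alpha\|_{C^1}\operatorname{length}(v)^2\le C\|\alpha\|_{C^1}\|\dot v\|_{L^2}^2.\tag{5}$$
For loops longer than a fixed constant this is clear. A short loop lies in one of finitely many charts. There we subtract from $\alpha$ its value at $v(0)$, a constant form whose integral is zero.

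Fix a radial $h$ and a split admissible $I=I_V\oplus\widetilde J_B$. Choose a Morse–Smale pair $(f,g)$ on $B$ such that each critical point $z$ has a chart in which $g$ is Euclidean and
$$f=f(z)+\tfrac12(|y_+|^2-|y_-|^2).$$
We also arrange that $g_z=\beta(\cdot,J_B\cdot)$, by pulling the pair back under a diffeomorphism fixing the critical points. Near $z$, flow lines converging to $z$ are then radial segments.

A *fibred datum of size $\delta$* consists of:

- a function $K_t$ supported in $N$, with $\|K\|_{C^2}\le\delta$, such that $H=h+K$ is nondegenerate on each critical fibre;
- an admissible $J_t=J_{V,t}\oplus\widetilde J_B$, with $\|J-I\|_{C^0}\le\delta$.

Over some neighbourhood of each critical point, we require $K$ and $J_V$ to be invariant under radial parallel transport. We put
$$Y=X_H^V+\widetilde{J_B\nabla(\delta f)},\tag{6}$$
where $X_H^V$ is the fibrewise Hamiltonian vector field, which is also the vertical part of $X_H$.

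**Lemma 5.** *For small $\delta$, the pair $(J,Y)$ is a $C\sqrt\delta$-datum near $(h,I)$. Its orbits are the orbits $x$ of $H|_{\widehat F_z}$ with $z\in\operatorname{Crit}f$, and*
$$|x|=\operatorname{ind}(z)-n+|x|_F.$$

*Proof.* Condition (a) is clear. For (b), take
$$G=H-\sqrt\delta\,f\circ\pi.$$
Given a loop $x$ in $N$, put $v=\pi\circ x$, $\xi=-J(\dot x-Y)$ and $m=\|\nabla f(v)\|_{L^2}$.

The horizontal derivative of $h$ is zero, and that of $K$ vanishes on the critical fibres. Since $f$ is Morse, the horizontal part of $X_H$ is therefore bounded by $C\delta|\nabla f|$. Hence $|Y-X_H|\le C\delta|\nabla f|$, and
$$dA_H(x)\xi=-\|\xi\|^2-\int\omega(\xi,Y-X_H)\,dt\le-\|\xi\|^2+C\delta m\|\xi\|.$$

Next, $\pi_*\xi=-J_B\dot v-\delta\nabla f$, so $\|\dot v\|_{L^2}\le C(\|\xi\|+\delta m)$. Applying (5) to $df\circ J_B$ gives, for small $\delta$,
$$\int df(\pi_*\xi)\,dt\le C\|\dot v\|_{L^2}^2-\delta m^2\le C\|\xi\|^2-\tfrac12\delta m^2.$$

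Add $\sqrt\delta$ times this inequality to the previous one, and use $C\delta m\|\xi\|\le\frac14\|\xi\|^2+C^2\delta^2m^2$. For small $\delta$ we obtain
$$dA_G(x)\xi\le-\tfrac12\|\xi\|^2-\tfrac14\delta^{3/2}m^2.$$
This proves (b). It also shows that $\xi=0$ forces $m=0$, which identifies the orbits.

Finally, trivialize the bundle near $z$ by radial parallel transport. Both the connection form and $\nabla f$ vanish at $z$, so their product does not contribute to the linearization of $Y$. The linearized flow along an orbit is thus the direct sum of those of $-\delta f$ at $z$ and of $H|_{\widehat F_z}$. This gives (c) and the degree formula. ∎

Now take two fibred data of sizes $\delta_\pm\le\delta$, associated with choices $(h_\pm,I_\pm,f_\pm,g_\pm)$ such that $h_-\le h_+$. Fix a model $(h_s,I_s)$ and a path of metrics $g_s$ joining these choices. A *fibred homotopy* is given by formula (6) with $s$-dependent ingredients, varying only for $s\in[0,1]$:

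- a Hamiltonian $h_s+K_s$, with $K_s$ supported in $N$ and $O(\delta)$ in $C^2$;
- a split admissible $J_{s,t}$, which is $O(\delta)$-close to $I_s$ and has the same base part $J_{B,s}$;
- in place of $\delta f$, a path $f_s$ from $\delta_-f_-$ to $\delta_+f_+$, which is $O(\delta)$ in $C^2$ and is generic for Morse continuation.

By Lemma 5, this is a $C\sqrt\delta$-homotopy. To treat data and homotopies together, put $f_s=\delta f$ for a datum.

**Lemma 6.** *For small $\delta$, the following hold for fibred data and fibred homotopies.*

1. *Every solution $u$ between orbits projects to a $t$-independent flow line $\gamma$ of $W_s=-\nabla f_s$.*
2. *The operator $L_u$ is triangular. Its diagonal blocks are a vertical operator $L_u^V$ and a surjective base operator $L_\gamma$, whose kernel is that of the linearized gradient equation.*
3. *Regular fibred data exist, and any two as above are joined by a regular fibred homotopy.*

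The statements about the base are versions of a theorem of Salamon and Zehnder [SZ]. We prove them directly.

*Proof.* (1) The map $v=\pi\circ u$ satisfies
$$v_s+J_Bv_t=W_s(v).\tag{7}$$
It converges to a point at each end, so it closes up to a sphere. By asphericity, and by (5) applied to $\iota_{W_s}\beta$,
$$0=\iint\beta(v_s,v_t)=\iint\big(\beta(v_t,J_Bv_t)+\beta(W_s,v_t)\big)\ge(c-C\delta)\iint|v_t|^2.$$
Hence $v_t=0$.

(2) For every map $u$, the left side of (1) projects to $v_s+J_Bv_t-W_s(v)$. Differentiating this identity at a solution gives $\pi_*L_u=L_\gamma\pi_*$, where $L_\gamma$ is the linearization of (7). Thus $L_u$ is triangular, and $L^V_u$ is its restriction to vertical sections.

For a torsion-free symplectic connection on $B$,
$$L_\gamma\zeta=\nabla_s\zeta+J_B\zeta_t-\nabla_\zeta W_s.$$
This operator preserves the splitting into $t$-independent sections and sections with mean zero in $t$. On the first summand it is the linearized gradient equation, which is onto by our choices. If $\zeta$ has mean zero and $L_\gamma\zeta=0$, then integration by parts and Wirtinger's inequality give
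$$0=\iint\beta(\nabla_s\zeta,\zeta_t)\ge(c-C\delta)\iint|\zeta_t|^2,$$
so $\zeta=0$. The adjoint for the pairing $\iint\beta$ has the form $-\nabla_s+J_B\partial_t+O(\delta)$, and the same argument applies to it. Hence $L_\gamma$ is invertible on the second summand.

(3) Choose regular Hamiltonian data on the critical fibres, much closer than $\delta$ to the restrictions of $(h,I)$. Extend them radially over small disjoint closed balls, and then to a fibred datum. Solutions over constant flow lines are regular by (2). Holomorphic spheres project to constants, by asphericity, so the condition on spheres reduces to the one in the critical fibres.

Now vary $K$ over the complement of the balls. A nonconstant flow line $\gamma$ is embedded and lies in this complement for some interval of $s$. On a smaller interval, a variation $\kappa$ of $K$ can have any prescribed compactly supported vertical differential along $u$. Indeed, $(s,t)\mapsto(t,\gamma(s))$ is an embedding, and $u$ lies in the interior of $N$ by Lemma 2.

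The variation changes the equation by $-JX^V_\kappa$. An element of the cokernel of $L_u^V$ that annihilates all these terms therefore vanishes on an open set. By unique continuation it is zero. As $L_\gamma$ is onto, the universal linearized operator is onto. The Sard–Smale theorem now gives a regular datum.

For homotopies, use the same argument with variations of $K_s$ supported in $0<s<1$. These depend explicitly on $(s,t)$, so constant $\gamma$ need no separate treatment. ∎

## 6. Proof of the theorem

We first work in homology, over any commutative ring.

### Step 1: solutions over one flow line

Let $\gamma$ be a flow line for a regular fibred datum or homotopy. Trivialize $\gamma^*\widehat E$ by parallel transport from the final fibre. The solutions over $\gamma$ become exactly the solutions, in that fibre, of
$$u_s+J'_{s,t}\big(u_t-X_{h_s+K'_s}\big)=0,\tag{8}$$
where $J'$ and $K'$ are the pullbacks of $J_V$ and $K$. The linearization of (8) is $L^V_u$.

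The ends of $\gamma$ are radial, so $J'$ and $K'$ are independent of $s$ near $\pm\infty$. Thus (8) is an ordinary Floer continuation equation. Moreover,
$$\int\max|\partial_sK'_s|\,ds\le C\delta\,(1+\operatorname{length}\gamma)\le C\delta,$$
because the gradient lines of a fixed Morse function have bounded length. So the quantity (2) is small.

Suppose that $\gamma$ is rigid. This means that it has index zero for a homotopy, or index one for a datum. Lemma 6 gives an exact sequence
$$\ker L_u\to\ker L_\gamma\to\operatorname{coker}L_u^V\to\operatorname{coker}L_u=0$$
for the solutions being counted. The first map is onto, since $\ker L_\gamma$ is zero in the first case and is spanned by $\gamma'=\pi_*u_s$ in the second. Hence (8) is regular at these solutions. By §2.2, counting its solutions of index zero induces $\tau_{\gamma*}$ followed by the continuation map $\mathcal L(h_-)\to\mathcal L(h_+)$.

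For signs, orient a generator over $z$ by an orientation of the unstable manifold of $z$ and an orientation of the fibre generator. Triangularity gives
$$\det L_u=\det L_\gamma\otimes\det L_u^V,$$
compatibly with gluing. By Lemma 6, the first factor is the Morse determinant line. So the sign of $u$ is the Morse sign of $\gamma$ times its sign as a solution of (8).

### Step 2: the spectral sequence for one Hamiltonian

Let $D$ be a regular fibred datum. Filter $CF(D)$ by $p=\operatorname{ind}(z)-n$, which lies between $-n$ and $n$. By Lemma 6 and the Morse–Smale condition, the differential preserves this increasing filtration. The part that preserves $p$ counts solutions over constant flow lines, and is the fibre differential up to the usual sign $(-1)^{\operatorname{ind}z}$. Therefore
$$E^1_{p,q}=\bigoplus_{\operatorname{ind}z=n+p}\mathcal L_q(h)_z.$$

The part that lowers $p$ by one counts solutions over flow lines of index one, modulo translation. Fixing a parametrization of each flow line removes the translation. By Step 1, $d^1$ is the Morse differential with coefficients in $\mathcal L(h)$. By (M) and Proposition 3, we obtain
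$$E^2_{p,q}=H_{n+p}(B;\mathcal L_q(h))\ \Longrightarrow\ HF_{p+q}(h).\tag{9}$$

### Step 3: canonicity and functoriality

A regular fibred homotopy preserves the filtration, because generic Morse continuation lines do not increase the index. It therefore gives a morphism between the spectral sequences (9). By Step 1, the map on $E^1$ is Morse continuation combined with the coefficient map $\mathcal L(h_-)\to\mathcal L(h_+)$. By (M) and Proposition 3, we conclude:

$(*)$ *On $E^2$, the morphism is induced by $\mathcal L(h_-)\to\mathcal L(h_+)$. On the abutment, it is the continuation map $HF(h_-)\to HF(h_+)$.*

A morphism of spectral sequences is determined on all later pages by its value on $E^2$. So these morphisms do not depend on the homotopy, and they compose correctly.

First fix $(h,I,f,g)$. Any two regular fibred data of sufficiently small sizes are joined by fibred homotopies in both directions. By $(*)$, these induce the identity on $E^2$ and on $HF(h)$. Hence (9), including the filtration of $HF(h)$, does not depend on $\delta$, $K$ or $J_V$.

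We may therefore take $\delta$ as small as necessary when comparing finitely many choices of $(h,I,f,g)$. Applying $(*)$ with $h_-=h_+$ shows that (9) depends only on $h$. Applying it with $h_-\le h_+$ makes these spectral sequences a direct system.

### Step 4: limits, truncation and duality

Direct limits are exact and commute with $H_*(B;-)$. The filtrations all have the same finite length. By (3), the limit of (9) is therefore a canonical convergent spectral sequence
$$E^2_{p,q}=H_{n+p}\big(B;\mathcal{FH}_q^{[a,b]}(F)\big)\ \Longrightarrow\ FH^{[a,b]}_{p+q}(E).$$

Given two windows, use the cofinal set of $h$ whose spectra avoid all four endpoints. Truncation is induced by inclusions of action subcomplexes, so it preserves the filtration by $p$. All the chain maps above preserve these subcomplexes, and hence commute with truncation. We obtain a morphism of spectral sequences, which is induced on $E^2$ by truncation in the fibre and on the abutment by truncation in $E$.

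Finally, work over a field and take linear duals. Duality is exact, turns direct limits into inverse limits, and turns $H_*(B;\mathcal L)$ into $H^*(B;\mathcal L^\vee)$. It therefore takes $FH_*^{[a,b]}$ to $FH^*_{[a,b]}$, for both $E$ and $F$. The dual spectral sequence is
$$E_2^{p,q}=H^{n+p}\big(B;\mathcal{FH}^q_{[a,b]}(F)\big)\ \Longrightarrow\ FH^{p+q}_{[a,b]}(E),$$
and it is canonical and compatible with truncation. ∎

## References

[A] M. Audin, *Symplectic and almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Birkhäuser, 1994.

[AS] A. Abbondandolo and M. Schwarz, *Estimates and computations in Rabinowitz–Floer homology*, J. Topol. Anal. 1 (2009).

[BDHO] J.-F. Barraud, M. Damian, V. Humilière and A. Oancea, *Morse homology with DG coefficients*, arXiv:2308.06104.

[BHS] A. Banyaga, D. Hurtubise and P. Spaeth, *Twisted Morse complexes*, arXiv:1911.07818.

[BPS] P. Biran, L. Polterovich and D. Salamon, *Propagation in Hamiltonian dynamics and relative symplectic homology*, Duke Math. J. 119 (2003).

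[F] A. Floer, *Symplectic fixed points and holomorphic spheres*, Comm. Math. Phys. 120 (1989).

[FH1] A. Floer and H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993).

[FH2] A. Floer and H. Hofer, *Symplectic homology I: Open sets in $\mathbb C^n$*, Math. Z. 215 (1994).

[FHS] A. Floer, H. Hofer and D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).

[H] M. Hutchings, *Floer homology of families I*, Algebr. Geom. Topol. 8 (2008); arXiv:math/0308115.

[HS] H. Hofer and D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.

[MU] W. Merry and I. Uljarević, *Maximum principles in symplectic homology*, arXiv:1705.06108.

[O] A. Oancea, *Fibered symplectic cohomology and the Leray–Serre spectral sequence*, J. Symplectic Geom. 6 (2008), 267–351; arXiv:math/0503193.

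[R] A. Ritter, *Floer theory for negative line bundles via Gromov–Witten invariants*, Adv. Math. 262 (2014); arXiv:1106.3975.

[S] D. Salamon, *Lectures on Floer homology*, in Symplectic Geometry and Topology, IAS/Park City Math. Ser. 7, 1999.

[Sc] D. Schultz, *A Leray–Serre spectral sequence for Lagrangian Floer theory*, arXiv:1701.07788.

[SZ] D. Salamon and E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).

[V] C. Viterbo, *Functors and computations in Floer homology with applications I*, Geom. Funct. Anal. 9 (1999).
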